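# Joint moments of the CUE characteristic polynomial and its derivative at all complex exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dehaye showed that the limiting joint moments of a random unitary characteristic polynomial and its derivative are, up to the Keating–Snaith factor, rational in $k$ when the exponent $r$ of the derivative is an integer. We remove all integrality and reality assumptions. We prove convergence throughout $-1<\operatorname{Re}r<2\operatorname{Re}k+1$, which contains the whole range of Hughes's conjecture. The limits are meromorphic on $\mathbb C^2$ and are given by an explicit convergent series. We also prove that Dehaye's fraction is in lowest terms, and we prove his conjecture on the numerators.

## 1. Introduction

Let $U\in \mathrm U(N)$ be Haar distributed, with eigenangles $\theta_j$, and let $\langle\cdot\rangle$ denote expectation. Let $Z_U(\theta)=\prod_j(1-e^{\mathrm i(\theta_j-\theta)})$, and let $V_U(\theta)=e^{\mathrm iN(\theta+\pi)/2-\mathrm i\sum\theta_j/2}Z_U(\theta)$ be its real version. Put $Z=Z_U(0)$ and
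$$W=\frac{\mathrm iZ_U'(0)}{NZ_U(0)}=\frac1N\sum_j\frac1{1-e^{-\mathrm i\theta_j}}=\frac12+\mathrm i\,\frac{V_U'(0)}{NV_U(0)}.$$
Using principal powers, we study
$$R_{1,N}=N^{-k^2}\langle|Z|^{2k}W^r\rangle,\quad R_{2,N}=N^{-k^2}\langle|Z|^{2k}|\operatorname{Im}W|^r\rangle,\quad R_{3,N}=N^{-k^2}\langle|Z|^{2k}|W|^r\rangle .$$
Their limits $R_1,R_2,R_3$ are, in the notation of [D1], $\mathrm i^r(\mathcal M)(2k,r)$, $|\mathcal V|(2k,r)$ and $|\mathcal M|(2k,r)$. With $G$ the Barnes function, set
$$g(k)=\frac{G(k+1)^2}{G(2k+1)},\qquad \Omega=\{(k,r)\in\mathbb C^2:-1<\operatorname{Re}r<2\operatorname{Re}k+1\}.$$
Hughes [H] conjectured that $R_2$ exists at all real points of $\Omega$.

### Previous results

The main theorem of [D1] states that, for $r\in\mathbb N$,
$$R_1(k,r)=2^{-r}g(k)\frac{X_r(2k)}{Y_r(2k)},\qquad Y_r(u)=\prod_{a\ge1\text{ odd}}(u^2-a^2)^{n_a(r)}. \tag{1}$$
Here $n_a(r)=\max\{n\ge0:n(n+a)\le r\}$, and $X_r\in\mathbb Z[u]$ is even and monic of the same degree as $Y_r$. The argument there does not exclude common factors. The best later results are the following.

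- Winn [W] evaluated $R_2$ for integer $k$ and odd $r$.
- Assiotis, Keating and Warren [AKW] proved that $R_2$ exists for real $0\le r<2k+1$, and expressed it as a moment of a random variable. They left the range $-1<k\le-\frac12$ open.
- Assiotis, Gunes, Keating and Wei [AGKW] proved analogous results for $R_3$ and for higher derivatives, with positive real exponents.
- Assiotis, Bedert, Gunes and Soor [ABGS] found an explicit series for $R_2$ when $k$ is an integer, and a Painlevé equation for real $k>-\frac12$.
- Bothner and Wei [BW1] treated real $k$ and $0\le\operatorname{Re}r<2k+1$. They expressed $R_2$ through integrals of a Painlevé function specified by a Riemann–Hilbert problem. They note that convergence for $\operatorname{Re}r<0$ is not covered, and that complex $k$ obstructs their method. See [BW2] for the circular Jacobi ensemble.

Thus explicit series were known only when $k$ or $r$ is an integer; see also [S] for a recent account.

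### New results

Write $\mathbb N_0=\{0,1,\dots\}$. Let $(z)_m$ and $z^{\underline m}$ be the rising and falling factorials.

For $2k\notin\mathbb Z$, a *pair* $(P,Q)$ consists of finite sets of equal size, possibly empty, with
$$P\subset\mathbb N_0,\qquad Q\subset\mathbb N_0\cup(2k+\mathbb N_0).$$
The pairs with $Q\subset\mathbb N_0$ are the Frobenius coordinates of partitions, over which Dehaye sums. The second lattice is what general exponents require.

Put $\varepsilon=1$ on $\mathbb Z$ and $\varepsilon=-1$ on $2k+\mathbb N_0$. Define
$$A(p)=\frac{\Gamma(p+1+k)}{p!^2\,\Gamma(p+1+2k)},\qquad B(q)=\frac{\varepsilon(q)\,\Gamma(q+1-k)}{2\cos(\pi k)\,\Gamma(q+1)^2\,\Gamma(q+1-2k)},$$
$$c(P,Q)=g(k)\det\Big[\frac1{p+q+1}\Big]_{p\in P,\,q\in Q}^2\prod_{p\in P}A(p)\prod_{q\in Q}B(q),\qquad \alpha=|P|+\sum_{p\in P}p+\sum_{q\in Q}q .$$
Define also
$$M_1=\frac{\Gamma(\alpha-r)}{\Gamma(-r)},\qquad M_2=\frac{2^{\alpha-r}\,\Gamma(\alpha-r)}{\cos(\pi r/2)\,\Gamma(-r)},\qquad M_3=\frac{2\,\Gamma(\alpha-r)\,\Gamma(\alpha+1)}{\Gamma(-r/2)\,\Gamma(\alpha+1-r/2)}.$$

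For $n\ge1$ and $j\ge0$, let $\ell_{n,j}\subset\mathbb C^2$ be the line $r=n(n+2k)+j$. Let $\mathcal E$ be the union of these lines, the lines $n(n+2k)+j=-1$, and the lines on which $2k$ or $r$ is an integer. This union is locally finite.

**Theorem 1.** *Let $\iota\in\{1,2,3\}$. The expectation $R_{\iota,N}$ converges absolutely on $\Omega$. As $N\to\infty$ it converges locally uniformly on $\Omega$, and the limit $R_\iota$ extends meromorphically to $\mathbb C^2$. Off $\mathcal E$,*
$$R_\iota(k,r)=\sum_{m=0}^\infty\Big(\frac{31}{32}\Big)^m\sum_{(P,Q)}c(P,Q)\,M_\iota(\alpha,r)\,\frac{(\alpha)_m}{m!\,32^{\alpha}}. \tag{2}$$
*Each inner sum converges absolutely, and the $m$-th outer term is $O(\vartheta^m)$ for every $\vartheta>31/32$.*

*At a point of $\mathcal E$ where $R_\iota$ is regular, (2) holds with each summand evaluated at $(k+\eta,r+\mathrm i\eta)$ and replaced by its constant Laurent coefficient at $\eta=0$.*

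Formula (2) is a Taylor resummation of the formal series $\sum c(P,Q)M_\iota$. The constant $32$ is not optimized.

**Theorem 2.** *The poles of $R_1$ are exactly the lines $\ell_{n,j}$, and each is simple. The poles of $R_2$ are simple and lie among the $\ell_{n,j}$ with $j$ even and the lines $r=-1,-3,\dots$. For $\operatorname{Re}k>-1$,*
$$\lim_{r\to2k+1}(2k+1-r)R_2(k,r)=\frac{G(k+2)^2}{\pi\,G(2k+3)}. \tag{3}$$

This explains Dehaye's denominator: $n_a(r)$ is the number of polar lines through $(a/2,r)$. Formula (3) features the discrete-moment constant of [HKO]. It proves the conjecture of [ABGS] that $R_2(k,r)\to+\infty$ as $r\uparrow2k+1$ for $k\in\mathbb N$, which [BW1] records as open for $k\ge5$.

**Theorem 3.** *The polynomials $X_r$ and $Y_r$ in (1) are coprime for every $r$.*

The last result is conjectured in [D1, §6].

**Theorem 4.** *For $h\in\mathbb N$ write*
$$R_2(k,2h)=\frac{(2h)!}{h!\,8^h}\,g(k)\frac{\tilde X_{2h}(2k)}{Y_{2h}(2k)},\qquad R_3(k,2h)=4^{-h}g(k)\frac{\hat X_{2h}(2k)}{Y_{2h}(2k)}.$$
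*Then $\tilde X_{2h}$ and $\hat X_{2h}$ are monic polynomials with integer coefficients, of degrees $\deg Y_{2h}-2h$ and $\deg Y_{2h}$ respectively.*

We start from a determinant due to Winn. Our expansion of its limit has the shape of the conformal block series for Painlevé tau functions of Gamayun, Iorgov and Lisovyy [GIL]. Such series were related to the integer moments in [B+] and [S]. We derive the expansion directly at finite $N$, with bounds uniform in $N$. Painlevé theory is used only for Theorem 4.

## 2. An exact expansion

For $x>0$ and $\operatorname{Re}k>-\frac12$, put $\xi=x/N$ and
$$F_N(k,x)=N^{-k^2}\langle|Z|^{2k}e^{xW}\rangle .$$

**Lemma 5** (Winn [W]). *We have $F_N=N^{-k^2}\det[T_{ij}]_{i,j=0}^{N-1}$, where, with $a=k+i+1$ and $b=k+j+1$,*
$$T_{ij}=\frac1{\Gamma(a)\Gamma(b)}\int_0^\infty y^{a-1}(y+\xi)^{b-1}e^{-y}\,dy=\frac{\xi^{a+b-1}}{\Gamma(b)}\Psi(a,a+b;\xi).$$
*Here $\Psi$ is Tricomi's confluent hypergeometric function.*

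*Proof.* The Weyl and Andréief formulas give
$$\Big\langle\prod_l f(\theta_l)\Big\rangle=\det\Big[\frac1{2\pi}\int_0^{2\pi}f(\theta)(1-e^{\mathrm i\theta})^i(1-e^{-\mathrm i\theta})^j\,d\theta\Big].$$
Substitute $w=(1-e^{-\mathrm i\theta})^{-1}$, so that $1-w=\bar w$ and $d\theta=dw/(\mathrm iw(1-w))$. For $f=|w|^{-2k}e^{\xi w}$ the entry becomes
$$\frac1{2\pi\mathrm i}\int_{\operatorname{Re}w=1/2}e^{\xi w}(1-w)^{-a}w^{-b}\,dw.$$
For $\operatorname{Re}k>0$, insert $(1-w)^{-a}=\Gamma(a)^{-1}\int_0^\infty y^{a-1}e^{-y(1-w)}dy$ and apply Fubini and Laplace inversion. The other $k$ follow by analytic continuation. ∎

Since $\Psi$ is entire in its two parameters, **$F_N(k,x)$ extends to an entire function of $k$** for each $x>0$. We use this extension from now on.

Put
$$g_N(k)=N^{-k^2}\prod_{p=0}^{N-1}\frac{p!\,\Gamma(p+1+2k)}{\Gamma(p+1+k)^2}.$$
For $\operatorname{Re}k>-\frac12$ this equals $N^{-k^2}\langle|Z|^{2k}\rangle$ [KS]. By the asymptotics of $G$, we have $g_N\to g$ locally uniformly off $-\frac12\mathbb N$.

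Suppose that $Q$ has $n$ elements in $2k+\mathbb N_0$. Since $|P|\ge n$ and the elements of each set are distinct,
$$\alpha=n(n+2k)+j\quad\text{for some }j\in\mathbb N_0. \tag{4}$$
Each $(n,j)$ arises from finitely many pairs. Hence, for $k$ in a bounded set, only finitely many pairs can have $\operatorname{Re}\alpha$ below a given bound.

**Proposition 6.** *For $2k\notin\mathbb Z$ we have $F_N(k,x)=\sum_{(P,Q)}c_N(P,Q)x^\alpha$, where*
$$c_N(P,Q)=c(P,Q)\,\frac{g_N(k)}{g(k)}\prod_{p\in P}\frac{N^{\underline{p+1}}}{N^{p+1}}\prod_{q\in Q}\frac{\Gamma(N+q+1)}{N!\,N^q}.$$
*Group the terms according to (4), as $F_N=\sum_{n\ge0}x^{n(n+2k)}\mathcal B_{n,N}(x)$. Then each power series $e^{-x/2}\mathcal B_{n,N}(x)$ is even.*

*Proof.* The connection formula [DLMF, 13.2.42] gives $T_{ij}=T'_{ij}+\xi^{2k+1}T''_{ij}$, where
$$T'_{ij}=\frac{\Gamma(a+b-1)}{\Gamma(a)\Gamma(b)}\,{}_1F_1(1-b;2-a-b;\xi),\qquad T''_{ij}=\frac{\Gamma(1-a-b)\sin\pi b}{\pi}\,\xi^{i+j}\,{}_1F_1(a;a+b;\xi).$$
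Label the $m$-th term of the first series by $q=m-j-1$, and that of the second by $q=2k+i+m$. By the reflection formula, the corresponding term of $T_{ij}$ is in both cases
$$\frac{(-1)^i\xi^{j+1}}{\Gamma(k+i+1)}\cdot\frac{\varepsilon(q)\,\Gamma(q+1-k)\,\xi^q}{2\cos(\pi k)\,\Gamma(q+1-2k-i)\,\Gamma(q+j+2)}.$$
This expression vanishes at the remaining points of $L=\{-N,-N+1,\dots\}\cup(2k+\mathbb N_0)$. Thus
$$T_{ij}=\frac{(-1)^i\xi^{j+1}}{\Gamma(k+i+1)}\sum_{q\in L}\omega(q)\,(q-2k)^{\underline i}\,(q+N)^{\underline{N-1-j}},$$
where
$$\omega(q)=\frac{\varepsilon(q)\,\Gamma(q+1-k)\,\xi^q}{2\cos(\pi k)\,\Gamma(q+1-2k)\,\Gamma(q+N+1)}.$$
These sums converge absolutely. The two falling factorials are monic in $q$, of degrees $i$ and $N-1-j$. With $\Delta$ the Vandermonde determinant, Cauchy–Binet gives
$$\det T=\frac{\xi^{N(N+1)/2}}{\prod_{i=0}^{N-1}\Gamma(k+i+1)}\sum_{S\subset L,\ |S|=N}\Delta(S)^2\prod_{q\in S}\omega(q). \tag{5}$$

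For $0\le p<N$, reflection gives
$$\omega(-1-p)=\frac{\Gamma(p+1+2k)\,\xi^{-p-1}}{\Gamma(p+1+k)\,(N-1-p)!}.$$
So $S_0=\{-1,\dots,-N\}$ contributes $N^{k^2}g_N(k)$ to (5). Every $S$ is obtained from $S_0$ by removing $\{-1-p:p\in P\}$ and adding $Q$, for a unique pair with $P\subset\{0,\dots,N-1\}$. Computing $\Delta(S)$ in the Lagrange basis with nodes $S_0$ gives
$$\frac{\Delta(S)}{\Delta(S_0)}=\pm\det\Big[\frac{(q+1)_N}{(p+q+1)\,p!\,(N-1-p)!}\Big]_{p\in P,\,q\in Q}.$$
The formula for $c_N$ now follows from
$$(q+1)_N^2\,\omega(q)=B(q)\,\Gamma(N+q+1)\,\xi^q,\qquad \frac{1}{p!^2(N-1-p)!^2\,\omega(-1-p)}=\frac{A(p)\,\xi^{p+1}}{(N-1-p)!}.$$
Pairs containing some $p\ge N$ have $c_N=0$, as they should.

Finally, let $D_n(\xi)=[z^n]\det(T'+zT'')$. The same expansion shows that $\mathcal B_{n,N}(x)$ is a constant multiple of $x^{-n(n-1)}D_n(x/N)$. Kummer's transformation ${}_1F_1(a;c;\xi)=e^\xi{}_1F_1(c-a;c;-\xi)$ gives $T'_{ij}(\xi)=e^\xi T'_{ji}(-\xi)$ and $T''_{ij}(\xi)=e^\xi T''_{ji}(-\xi)$. Hence $D_n(\xi)=e^{N\xi}D_n(-\xi)$. Since $n(n-1)$ is even, the last claim follows. ∎

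## 3. Bounds uniform in $N$

Constants $C$ may change from line to line, but never depend on $N$ or $x$.

**Lemma 7.** *Let $\mathcal K\subset\mathbb C\setminus\frac12\mathbb Z$ be compact. For $k\in\mathcal K$, $N\ge1$ and $x\ge1$,*
$$\sum_{(P,Q)}|c_N(P,Q)|\,x^{\operatorname{Re}\alpha}\le C_{\mathcal K}\,e^{15x}.$$

It is essential that the number $15$ does not depend on $\mathcal K$.

*Proof.* Stirling's estimate for ratios of Gamma functions gives, for $q=m$ or $q=2k+m$ with $m\in\mathbb N_0$,
$$|A(p)|\le \frac{C(p+1)^C}{p!^2},\qquad \Big|B(q)\frac{\Gamma(N+q+1)}{N!\,N^q}\Big|\le C(m+1)^C\frac{(N+1)_m}{m!^2N^m}.$$
The second bound uses $1\le(N+m+1)/N\le m+2$. Put $y=15x/14$, so that $(m+1)^Cx^m\le C'y^m$. We have $\sum_p(4y)^p/p!^2\le e^{4\sqrt y}$. By Kummer's transformation,
$$\sum_m\frac{(N+1)_m}{m!^2}\Big(\frac yN\Big)^m=e^{y/N}\sum_m\binom Nm\frac{(y/N)^m}{m!}\le e^{y/N+2\sqrt y}.$$

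Consider the pairs with $|P|=d$. The squared determinant in $c(P,Q)$ is at most $C^dd!^2$ in modulus. The factor $d!^2$ is absorbed by passing from subsets to ordered tuples. The elements of $P$ are distinct, so $1\le4^{-d(d-1)/2}\prod_{p\in P}4^p$. These pairs therefore contribute at most
$$C\,4^{-d(d-1)/2}\big(Cx^Ce^{6\sqrt y+y/N}\big)^d .$$
Only $d\le N$ occurs, so $e^{dy/N}\le e^y$. With $\Lambda=6\sqrt y+C\log(2x)$, the total is at most
$$Ce^y\sum_{d\ge0}2^{-d^2}e^{\Lambda d}\le C\exp\Big(y+\frac{\Lambda^2}{4\log2}\Big)\le Ce^{14y},$$
because $9/\log2<13$. ∎

For each pair, $c_N\to c$ uniformly on $\mathcal K$, so Lemma 7 also holds for $c_\infty=c$. Applying the lemma at $2\max(x,1)$ shows that the tails of the series are small uniformly in $N$. Therefore
$$F_N(k,x)\longrightarrow F_\infty(k,x):=\sum_{(P,Q)}c(P,Q)x^\alpha=:\sum_{n\ge0}x^{n(n+2k)}\mathcal B_n(x), \tag{6}$$
and each $e^{-x/2}\mathcal B_n(x)$ is even. Apply the maximum principle on circles $|k|=\rho$ with $\rho\in\frac14+\mathbb N$. It shows that $F_N$ converges locally uniformly on $\mathbb C\times(0,\infty)$, and that $F_\infty$ is entire in $k$.

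**Lemma 8.** *Let $\mathcal K\subset\mathbb C$ be compact and $\delta>0$. Then $|F_N(k,x)|\le Ce^{\delta x}$ for $k\in\mathcal K$, $x\ge1$ and $N\le\infty$.*

*Proof.* It suffices to treat finite $N$. First let $k\in[\frac12,1]$. By Lemma 5 and Andréief's formula,
$$\frac{F_N(k,x)}{g_N(k)}=\frac{\int_{\mathbb R_+^N}\Delta(y)^2\prod_l(1+\xi/y_l)^k\,y_l^{2k}e^{-y_l}\,dy}{\int_{\mathbb R_+^N}\Delta(y)^2\prod_ly_l^{2k}e^{-y_l}\,dy}.$$
Bound $(1+\xi/y_l)^k$ by $1+\xi/y_l$. Heine's formula for the Laguerre polynomials then gives
$$0<\frac{F_N(k,x)}{g_N(k)}\le\frac{L_N^{(2k-1)}(-\xi)}{L_N^{(2k-1)}(0)}=\sum_m\binom Nm\frac{\xi^m}{(2k)_m}\le e^{2\sqrt x}.$$
So $|F_N|\le C_0e^{2\sqrt x}$ on $[\frac12,1]$.

We extend this to complex $k$ by the classical two-constants argument. Let $\gamma$ be the Green function of $\mathbb C\setminus[\frac12,1]$ with pole at infinity. It vanishes on the segment, is positive and harmonic elsewhere, and tends to infinity with $|k|$. For $\rho\in\frac14+\mathbb N$ put $\gamma_\rho=\min_{|k|=\rho}\gamma(k)$.

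Lemma 7 gives $|F_N|\le C_\rho e^{15x}$ on $|k|=\rho$, and we may take $C_0,C_\rho\ge1$. Since $\log|F_N(\cdot,x)|$ is subharmonic, the maximum principle on the slit disc gives
$$\log|F_N(k,x)|\le\log C_0+2\sqrt x+\frac{\gamma(k)}{\gamma_\rho}\,(\log C_\rho+15x)\qquad(|k|\le\rho).$$
Choose $\rho$ so large that the disc contains $\mathcal K$ and $15\gamma/\gamma_\rho\le\delta/2$ on $\mathcal K$. ∎

## 4. Proof of Theorem 1

With $K_\nu$ the modified Bessel function, define kernels $\kappa_\iota(r,x)$ by
$$\kappa_1=\frac{x^{-r-1}e^{-x}}{\Gamma(-r)},\qquad \kappa_2=\frac{x^{-r-1}e^{-x/2}}{\Gamma(-r)\cos(\pi r/2)},\qquad \kappa_3=\frac{2x^{-(r+1)/2}K_{(r+1)/2}(x/2)\,e^{-x/2}}{\sqrt\pi\,\Gamma(-r/2)}.$$
For $r\notin\mathbb Z$ and $\operatorname{Re}\alpha$ large, Euler's integral and [GR, 6.621.3] give
$$\int_0^\infty\kappa_\iota(r,x)\,x^\alpha\,dx=M_\iota(\alpha,r). \tag{7}$$

**Step 1: an integral formula.** We claim that for real $k\ge0$ and $-1<r<0$,
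$$R_{\iota,N}(k,r)=\int_0^\infty\kappa_\iota(r,x)F_N(k,x)\,dx. \tag{8}$$
The map $U\mapsto\bar U$ preserves $|Z|$ and changes the sign of $\operatorname{Im}W$. Hence $N^{-k^2}\langle|Z|^{2k}e^{\pm\mathrm ix\operatorname{Im}W}\rangle=e^{-x/2}F_N$. For $t>0$, Fubini gives
$$N^{-k^2}\langle|Z|^{2k}(t+\mathrm i\operatorname{Im}W)^r\rangle=\frac1{\Gamma(-r)}\int_0^\infty x^{-r-1}e^{-(t+1/2)x}F_N\,dx.$$
Taking $t=\frac12$ proves (8) for $\iota=1$.

As $t\downarrow0$, the right side converges by Lemma 8. For real $v$ we have $\operatorname{Re}(t+\mathrm iv)^r\ge\cos(\pi r/2)|t+\mathrm iv|^r$. By monotone convergence, $|Z|^{2k}|\operatorname{Im}W|^r$ is therefore integrable. Dominated convergence applied to the real parts proves (8) for $\iota=2$.

The case $\iota=3$ follows from Fubini and the cosine transform [GR, 6.699.12]:
$$\int_0^\infty e^{x/2}\kappa_3(r,x)\cos(vx)\,dx=(\tfrac14+v^2)^{r/2}.$$

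**Step 2: continuation of the integral over $(0,1)$.** For $N\le\infty$ put
$$J_N(k,s)=\int_0^1x^{s-1}F_N(k,x)\,dx.$$
Let $D$ be a closed disc whose boundary avoids $\frac12\mathbb Z$. Lemma 7 at $x=1$, (4) and the maximum principle give
$$|F_N(k,x)|\le Cx^{\beta}\quad(k\in D,\ 0<x\le1),\qquad \beta=\min_{k\in D,\ n\ge0}n(n+2\operatorname{Re}k). \tag{9}$$
So $J_N$ is holomorphic for $k$ inside $D$ and $\operatorname{Re}s>-\beta$. For $2k\notin\mathbb Z$, termwise integration gives
$$J_N(k,s)=\sum_{(P,Q)}\frac{c_N(P,Q)}{s+\alpha}. \tag{10}$$
This series continues $J_N$ to all $s$, with at most simple poles along the lines $s+n(n+2k)+j=0$, where $n,j\ge0$. For $2k\notin\mathbb Z$ and off these lines, it also shows that $J_N\to J_\infty$ locally uniformly.

No further singularity occurs at $k_0\in\frac12\mathbb Z$. To see this, fix $s_0\in\mathbb R$. Multiply $J_N$ by the finitely many forms $s+n(n+2k)+j$ that vanish somewhere in $\{|k-k_0|\le\frac14,\ \operatorname{Re}s>s_0\}$. The product is holomorphic there for $k\ne k_0$. Its Laurent coefficients in $k-k_0$ are holomorphic in $s$. Those of negative index vanish for large $\operatorname{Re}s$, so they vanish identically.

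**Step 3: continuation of (8).** For $\operatorname{Re}z>0$ we can write
$$z\,\kappa_\iota(r,zx)=x^{-r-1}\sum_{l\ge0}h_lx^l+\sum_{l\ge0}\tilde h_lx^l.$$
After multiplication by $\sin\pi r$, both series are entire in $(r,x)$ and holomorphic in $z$. For $\iota=1,2$ this is clear, with $\tilde h_l=0$. For $\iota=3$ it follows from $K_\nu=\pi(I_{-\nu}-I_\nu)/(2\sin\pi\nu)$. Define
$$\Phi_N(k,r,z)=\sum_lh_lJ_N(k,l-r)+\sum_l\tilde h_lJ_N(k,l+1)+\int_1^\infty z\,\kappa_\iota(r,zx)F_N(k,x)\,dx. \tag{11}$$
The sums converge because, by (9), the values of $J_N$ are uniformly bounded for large $l$. The integral converges by Lemma 8, since $|\kappa_\iota(r,zx)|\le Cx^Ce^{-x\operatorname{Re}z/2}$ for $x\ge1$.

Thus $\Phi_N$ is meromorphic for $(k,r)\in\mathbb C^2$ and $\operatorname{Re}z>0$. For $(k,r)\notin\mathcal E$ it is holomorphic, and $\Phi_N\to\Phi_\infty$ locally uniformly.

When $\operatorname{Re}k>-1$, we have $\min_n n(n+2\operatorname{Re}k)=\min(0,2\operatorname{Re}k+1)$. So by (9), on the region
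$$-1<\operatorname{Re}r<\min(0,\,2\operatorname{Re}k+1), \tag{12}$$
the function $\Phi_N(k,r,1)$ is holomorphic and equals the integral in (8).

**Step 4: convergence on $\Omega$.** For absolute convergence it suffices to consider real $(k,r)\in\Omega$. If $r\ge0$, all three integrands are $O_N(|Z|^{2k-r})$, because $ZW$ is bounded. They are integrable since $2k-r>-1$.

Now fix $-1<r<0$. The function
$$k\mapsto\langle(2^{-N}|Z|)^{2k}|\operatorname{Im}W|^r\rangle$$
is the Laplace transform of a positive measure on $[0,\infty)$. By (8) and (12), it continues holomorphically to $\operatorname{Re}k>(r-1)/2$. Landau's theorem says that such a transform is singular at its abscissa of convergence. Hence it converges in that half-plane. The inequality $|W|^r\le|\operatorname{Im}W|^r$ covers $\iota=1,3$.

So $R_{\iota,N}$ is holomorphic on $\Omega$. By Step 1 and the identity theorem, it equals $\Phi_N(k,r,1)$. It therefore converges locally uniformly on $\Omega\setminus\mathcal E$ to the meromorphic function $R_\iota:=\Phi_\infty(k,r,1)$.

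No line of $\mathcal E$ has direction $(1,\mathrm i)$. Near any point of $\Omega\cap\mathcal E$ we can therefore fix a small radius $\delta$ for which the circles $\{(k+\eta,r+\mathrm i\eta):|\eta|=\delta\}$ stay away from $\mathcal E$. The mean value property on these circles gives locally uniform convergence on all of $\Omega$.

**Step 5: the series.** Let $(k,r)\notin\mathcal E$ and $\operatorname{Re}z>30$. By Lemma 7, we may insert (6) and (10) into (11) and interchange the order of summation and integration. The coefficient of $c(P,Q)$ is
$$\sum_l\frac{h_l}{\alpha+l-r}+\sum_l\frac{\tilde h_l}{\alpha+l+1}+\int_1^\infty z\,\kappa_\iota(r,zx)\,x^\alpha\,dx.$$
This is the meromorphic continuation in $\alpha$ of $\int_0^\infty z\kappa_\iota(r,zx)x^\alpha dx$. By (7), it equals $M_\iota z^{-\alpha}$. Hence
$$\Phi_\infty(k,r,z)=\sum_{(P,Q)}c(P,Q)\,M_\iota(\alpha,r)\,z^{-\alpha}\qquad(\operatorname{Re}z>30).$$
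The series converges normally, so it can be differentiated termwise.

The left side is holomorphic for $\operatorname{Re}z>0$. Its Taylor series at $z=32$ therefore has radius at least $32$. Evaluating that Taylor series at $z=1$ gives (2). Cauchy's estimates give the bound $O(\vartheta^m)$, locally uniformly off $\mathcal E$. Averaging (2) over a small circle as in Step 4 proves the last assertion. ∎

## 5. Proof of Theorem 2

Let $t_1=1$ and $t_2=\frac12$. Put
$$\chi_1(r)=\frac1{\Gamma(-r)},\qquad \chi_2(r)=\frac1{\Gamma(-r)\cos(\pi r/2)}=-\frac2\pi\,\Gamma(r+1)\sin\frac{\pi r}2.$$
For $\iota=1,2$, Step 2 and (11) show that $R_\iota/\chi_\iota$ has at most simple poles, along the lines $r=n(n+2k)+j$ with $n,j\ge0$. For $2k\notin\mathbb Z$, (10) gives
$$\frac{R_\iota(k,r)}{\chi_\iota(r)}=\sum_{n,j\ge0}\frac{[x^j]\,e^{-t_\iota x}\mathcal B_n(x)}{n(n+2k)+j-r}+(\text{an entire function}). \tag{13}$$
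For $\iota=1$, the zeros of $\chi_1$ cancel the poles with $n=0$. For $\iota=2$, only even $j$ occur, because $e^{-x/2}\mathcal B_n$ is even. The function $\chi_2$ vanishes at $r=0,2,4,\dots$, and its only poles are simple ones at $r=-1,-3,\dots$. This proves the upper bounds on both polar sets.

For $\operatorname{Re}k>-1$, the only one of these lines through $(k,2k+1)$ is $\ell_{1,0}$. Moreover,
$$\mathcal B_1(0)=c(\{0\},\{2k\})=-\frac{g(k)\,\Gamma(k+1)^2}{2\cos(\pi k)\,\Gamma(2k+1)\,\Gamma(2k+2)^2}.$$
Multiplying by $\chi_2(2k+1)$ gives $g(k+1)/\pi$. This is (3), first for $2k\notin\mathbb Z$ and then by continuity.

Next let $r\in\mathbb N_0$ and $k\notin\mathbb Q$. Since $e^{-x}\mathcal B_0(x)=\mathcal B_0(-x)$, formula (13) gives
$$R_1(k,r)=r!\,[x^r]\,\mathcal B_0(x),\qquad R_2(k,2h)=(-1)^h(2h)!\,[x^{2h}]\,e^{-x/2}\mathcal B_0(x). \tag{14}$$
Let $\lambda$ be the partition with Frobenius coordinates $(P\,|\,Q)$, and let $H_\lambda$ be its hook product. Then
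$$H_\lambda^{-1}=\frac{\det[1/(p+q+1)]}{\prod p!\prod q!},\qquad p!^2q!^2A(p)B(q)=\prod_{c=-q}^p\frac{k+c}{2k+c}.$$
Write $c(\square)=j-i$ for the content of the cell $(i,j)$, and put $u=2k$. Then (14) recovers Dehaye's formula [D2], as an identity of meromorphic functions:
$$\frac{X_r(u)}{Y_r(u)}=\frac{2^rR_1(k,r)}{g(k)}=r!\sum_{\lambda\vdash r}\frac1{H_\lambda^2}\prod_{\square\in\lambda}\frac{u+2c(\square)}{u+c(\square)}. \tag{15}$$

It remains to show that every $\ell_{n,j}$ is a pole of $R_1$. Choose an odd $a\ge j$ and put $r=n(n+a)+j$. Then $n_a(r)=n$, so exactly $n$ of the lines $\ell_{n',j'}$ pass through $(a/2,r)$, and $\ell_{n,j}$ is one of them. Theorem 3, proved next from (15) alone, shows that $R_1(\cdot,r)$ has a pole of order $n$ at $a/2$. Each line contributes at most one to this order, so all $n$ lines are poles. ∎

## 6. Proof of Theorem 3

We use Kerov's transition measure [K]. For every partition $\lambda$,
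$$\mathcal G_\lambda(z):=\frac1z\prod_{\square\in\lambda}\frac{(z-c(\square))^2}{(z-c(\square))^2-1}=\sum_{\square\text{ addable}}\frac{H_\lambda/H_{\lambda+\square}}{z-c(\square)}. \tag{16}$$
Expansion at infinity shows that the weights form a probability measure of mean zero. Its support lies in $(-\infty,|\lambda|]$. With Jensen's inequality, this gives
$$\frac1z\le\mathcal G_\lambda(z)\le\frac1{z-|\lambda|}\qquad(z>|\lambda|). \tag{17}$$

Fix an odd $a\ge1$ with $n=n_a(r)\ge1$. By evenness, it suffices to show that (15) has a pole of order exactly $n$ at $u=a$. The leading contributions have both signs. We match each contribution of one sign with a larger one of the other sign.

**The leading terms.** The numerators $a+2c$ never vanish. So the term of $\lambda$ has a pole whose order is the number of cells of content $-a$. This number is at most $n$, with equality exactly when $\lambda$ contains the rectangle $\Pi$ with $n+a$ rows and $n$ columns. For such $\lambda$, let $w(\lambda)\ne0$ be the coefficient of $(u-a)^{-n}$ in its term.

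By maximality of $n$, the diagram $\lambda$ consists of $\Pi$, a partition $\mu$ to its right, and a partition $\nu$ below it. With $\sigma=n+a/2$,
$$|\mu|+|\nu|=r-n(n+a)\le2\sigma.$$

**Signs.** The cells of $\nu$ have content less than $-a$ in $\lambda$, so their factors are positive at $u=a$. A cell with content $c$ in $\mu$ contributes
$$\frac{2(\sigma+c)}{n+a+c}.$$
The denominator is positive, so this factor is negative exactly when $c<-\sigma$. Since $|\mu|\le2\sigma$, such cells lie in the first column of $\mu$.

Call $\lambda$ *odd* or *even* according to the parity of the number of these cells. Then $w$ has one sign on the even partitions and the opposite sign on the odd ones.

**The injection.** Let $\lambda$ be odd. Let $m$ be the number of rows of $\mu$, and put $l=\mu_1$ and $e=|\mu|-m$. Then $m\ge\sigma+\frac32$, so $e\le m-3$ and $\mu_m=1$.

Remove the cell $(m,1)$ of $\mu$, obtaining $\mu^-$ and $\lambda^-$. Then add a cell to the first row, obtaining $\mu^*$ and $\lambda^*$. The map $\lambda\mapsto\lambda^*$ is an injection from odd to even partitions. It suffices to prove that $|w(\lambda)|<|w(\lambda^*)|$.

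We have $\mathcal G_\Pi(z)=(z+a)/((z-n)(z+n+a))$. The product in (16) therefore gives
$$\mathcal G_{\lambda^-}(z)=(z+a)\,\mathcal G_{\mu^-}(z-n)\,\mathcal G_\nu(z+n+a).$$
Take residues at $z=n+1-m$ and $z=n+l$. The last factor is regular at both points, because $2\sigma+1-m-|\nu|\ge e+1$. We obtain
$$\Big|\frac{w(\lambda)}{w(\lambda^*)}\Big|=\frac{(m-1-\sigma)(n+a+1-m)}{(\sigma+l)(n+a+l)}\left(\frac{\mathcal G_\nu(2\sigma+1-m)}{\mathcal G_\nu(2\sigma+l)}\cdot\frac{H_{\mu^*}}{H_\mu}\right)^2. \tag{18}$$
By (17), the quotient of the two values of $\mathcal G_\nu$ is at most $(2\sigma+l)/(e+1)$.

In passing from $\mu$ to $\mu^*$, the corner hook is unchanged, and the moved cell has hook length $1$ in both diagrams. Let $t$ be the length of the second column of $\mu$, or $t=1$ if that column is empty. The only changes are the following.

- The other $l-1$ hooks of the first row increase by one. They are distinct, so this multiplies $H_\mu$ by at most $l$.
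- The other hooks of the first column decrease by one. Those below row $t$ already multiply $H_\mu$ by $1/(m-t)$.

Since $l+t\le e+2\le m$, it follows that
$$\frac{H_{\mu^*}}{H_\mu}\le\frac l{m-t}\le\frac{l+t-1}{m-1}\le\frac{e+1}{m-1}.$$
The two positive factors $m-1-\sigma$ and $n+a+1-m$ have sum $a/2$. Also $n+a\ge\sigma$ and $m-1>\sigma>a/2$. So (18) is at most
$$\frac{a^2}{16}\cdot\frac{(2\sigma+l)^2}{(\sigma+l)^2(m-1)^2}\le\frac{a^2}{4(m-1)^2}<1.$$
Hence $\sum_\lambda w(\lambda)\ne0$. ∎

The analogous statement for $R_2$ is false: $\tilde X_6=u^2-9$ divides $Y_6$ [D1].

## 7. Proof of Theorem 4

For real $k>0$, put $\phi(t)=e^{-t/2}F_\infty(k,t)/g(k)$. By Step 1 of §4, this is the limiting characteristic function of $\frac1{2N}\sum_j\cot(\theta_j/2)$ under Haar measure weighted by $|Z|^{2k}$. It is the function $\phi^{(k)}$ of [ABGS]. By [ABGS, Theorem 1.2], $\tau=t\phi'/\phi$ satisfies, for $t>0$ and $u=2k$,
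$$(t\tau'')^2=-4t(\tau')^3+(u^2+4\tau)(\tau')^2+t\tau'-\tau. \tag{19}$$

Let $v_h=\tilde X_{2h}/Y_{2h}$, $v_0=1$ and $s=-t^2/8$. By (14),
$$\phi_0(t):=\frac{e^{-t/2}\mathcal B_0(t)}{g(k)}=\sum_{h\ge0}v_h\frac{s^h}{h!}=:\exp\sum_{j\ge1}e_j\frac{s^j}j .$$
The $e_j$ are rational in $u$, and (15) gives $e_1=1/(u^2-1)$.

For $2k\notin\mathbb Z$, (6) gives $\phi=\phi_0+O(t^{2k+1})$ as $t\downarrow0$, and this expansion can be differentiated termwise. So $t\phi_0'/\phi_0$ satisfies (19) to any prescribed order once $k$ is large. By rationality, it satisfies (19) as a formal series over $\mathbb Q(u)$.

Put $E(s)=\sum_je_js^j$, so that $t\phi_0'/\phi_0=2E$. With derivatives now taken in $s$, (19) becomes
$$s\big(u^2E'^2-(E'+2sE'')^2\big)=(1+8sE'^2)(2sE'-E).$$
For $j\ge2$, comparing coefficients of $s^j$ gives
$$\frac{u^2-(2j-1)^2}{u^2-1}\,e_j=8\sum_{\substack{a+b+c=j+1\\a,b,c\ge1}}ab(2c-1)\,e_ae_be_c-\sum_{\substack{a+b=j+1\\a,b\ge2}}ab\big(u^2-(2a-1)(2b-1)\big)e_ae_b .$$
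The factor on the left is a unit of $\mathcal O=\mathbb Z[[u^{-2}]]$. By induction, $e_j\in u^{2-4j}\mathcal O$. The exponential formula then gives
$$v_h=\sum_{\pi\in S_h}\ \prod_{\text{cycles }C\text{ of }\pi}e_{|C|}\ \in\ u^{-2h}(1+u^{-2}\mathcal O),$$
since only the identity permutation contributes to the leading order. From $4|W|^2=1+4(\operatorname{Im}W)^2$ we also get
$$\frac{\hat X_{2h}}{Y_{2h}}=\sum_{j=0}^h\binom hj(2j-1)!!\,v_j\ \in\ 1+u^{-2}\mathcal O .$$

Finally, $(\operatorname{Im}W)^{2h}$ and $|W|^{2h}$ are polynomials in $W$ of degree $2h$, and $Y_r$ divides $Y_{2h}$ for $r\le2h$. So $\tilde X_{2h}$ and $\hat X_{2h}$ are polynomials, by (1). Multiplying the last two displays by the monic integer polynomial $Y_{2h}$ proves the theorem. ∎
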